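\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\FlowOrCut}{\texttt{FlowOrCut}}
\newcommand{\Oracle}{\texttt{Oracle}}
\newcommand{\mybox}[1]{\medskip\noindent\fbox{\parbox{0.97\textwidth}{#1}}\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Trying Every Direction: A Short Proof of Sherman's Tradeoff for Sparsest Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Sherman's theorem that {\sc sparsest cut} and {\sc balanced separator} can be approximated within $O(\sqrt{\log(n)/\eps})$ using $O(n^\eps\log^{O(1)}n)$ max-flows. The earlier proofs chain together matchings found along correlated random directions, and analyze the chains by reverse hypercontractivity. We instead project the embedding to $k=\Theta(\eps\log n)$ dimensions and run a max-flow for each of the $2^k$ sign vectors. The chaining argument is replaced by one application of the Poincar\'e inequality on the cube to an explicit Lipschitz function.
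\end{abstract}

\section{Introduction}
Let $G$ be an undirected graph with vertex set $V$, $|V|=n$, and $m$ edges of positive capacities $G_{xy}$. Write $G(S)=\sum_{x\in S,y\notin S}G_{xy}$, and call $h(S)=G(S)/\min\{|S|,|\overline S|\}$ the \emph{expansion} of $S$. {\sc Sparsest cut} asks for a cut of least expansion. {\sc Balanced separator} asks the same among cuts with at least $\beta n$ vertices on each side, for a constant $\beta\in(0,1/2]$. As usual, an approximation algorithm for the second problem may return a cut whose balance is a smaller constant.

Leighton and Rao~\cite{LR} obtained an $O(\log n)$ approximation, and Arora, Rao, and Vazirani~\cite{ARV} improved it to $O(\sqrt{\log n})$. The latter ratio was then achieved in $\tilde O(n^2)$ time with multicommodity flows~\cite{AHK,AK}. A parallel line of work used only polylogarithmically many single-commodity flows, reaching $O(\log^2n)$~\cite{KRV} and then $O(\log n)$~\cite{AK,OSVV}. Sherman~\cite{Sherman} proved a tradeoff that contains both endpoints.

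His proof has three layers. The outer one is the matrix multiplicative weights method of Arora and Kale~\cite{AK}. Inside it, a second multiplicative weights loop solves a multicommodity flow problem. Inside that is an algorithmic form of the chaining argument of~\cite{ARV,Lee}, which shuffles correlated and independent Gaussian directions and is analyzed by an induction using reverse hypercontractivity.

Kolmogorov~\cite{Kol} and Lau, Tung, and Wang~\cite{LTW} removed the middle layer by answering the outer loop with paths that violate the triangle inequality. Kolmogorov also simplified the chaining, and his is the simplest proof we know of; it is the one used in the recent extension to vertex separators~\cite{KSJ}. It still rounds flows to matchings, chains them along correlated Gaussians, and relies on reverse hypercontractivity.

\subsection{This Paper.}
We remove the chaining layer and reprove the whole tradeoff.

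\begin{theorem}[Sherman~\cite{Sherman}]\label{main}
For every $\eps\in(0,1]$, a randomized algorithm approximates {\sc sparsest cut} and {\sc balanced separator} within a factor $O(\sqrt{\log(n)/\eps})$, with high probability. It uses $O(n^\eps\log^4n)$ max-flows in $G$ with a source and sink attached, and $O(n^\eps(m+n)\log^{O(1)}n)$ other operations.
\end{theorem}

Constants may depend on $\beta$ but not on $\eps$, and we assume $n$ exceeds a constant. We count real arithmetic operations and Gaussian samples at unit cost.

The proof has two ideas. First, a budget of $n^\eps$ max-flows pays for \emph{every} direction in $\{\pm1\}^k$ when $k=\Theta(\eps\log n)$, so no distribution over sequences of directions has to be designed. Second, the geometric fact needed about these directions has a direct proof, with no induction on the length of a chain.

The rest is borrowed. The outer loop and the separate treatment of outliers come from~\cite{AK}, the flow step from~\cite{KRV,AK}, and the use of violating paths from~\cite{Kol,LTW}. The closest precursor of the second idea is the proof of the ARV theorem in the notes of Barak and Steurer~\cite{BS}. It follows the largest projection in a $j$-step neighborhood by induction on $j$, and uses a variance bound for that maximum. We bound the variance of a single penalized maximum, McShane's Lipschitz envelope~\cite{McShane}. Kolmogorov and Spalding-Jamieson~\cite{KSJ} also use Lipschitz approximations of projections, which they build from padded partitions for special graph classes. That the ARV analysis benefits from low dimension is known~\cite{NRS,RV}.

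Section~\ref{FLOWS} sets up the game and states the geometric fact, theorem~\ref{structure}. Section~\ref{ALG} gives the algorithm, and section~\ref{PROOF} proves theorem~\ref{structure}. The appendices prove two standard facts that all the earlier proofs also use.

\section{Expander Flows}\label{FLOWS}
An \emph{embedding} is a family of vectors $v_x\in\R^d$, $x\in V$, with $\sum_xv_x=0$ and $\sum_x\|v_x\|^2=n$. A \emph{signed graph} $N$ is a graph on $V$ with edge weights of either sign. We define $N(S)$ as we did $G(S)$. The \emph{width} of $N$ is $\max_x\sum_y|N_{xy}|$, and its \emph{payoff} against an embedding is
\[
\Phi(N)=\frac1n\sum_{x<y}N_{xy}\|v_x-v_y\|^2 .
\]
One player presents embeddings and the other answers with signed graphs. We use the usual strategy for the first player, whose analysis is in appendix~\ref{MW}.

\begin{lemma}[Arora and Kale~\cite{AK}]\label{game}
Let $1\le\kappa\le n$. There is a randomized strategy that presents $T=O(\kappa^2\log n)$ embeddings of dimension $O(\kappa^2\log n)$, and has the following property with high probability. If, for each $t$, the $t$-th embedding is answered by a signed graph $N^t$ of width at most $\kappa$ and payoff at least $1$, then every $S$ with $|S|\le n/2$ has $N^t(S)\ge|S|/4$ for some $t$. If each $N^t$ has $O(m+n)$ edges, the strategy takes $(m+n)(\kappa\log n)^{O(1)}$ operations.
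\end{lemma}

So if $G$ has a sparse cut, we cannot keep finding answers that put little weight across that cut. There are two sources of such answers.

\subsection{Using Single-Commodity Flows}
Let $A,B\subseteq V$ be disjoint with $|A|\le|B|$, and let $\theta\ge0$.

\mybox{\FlowOrCut$(A,B,\theta)$:
\begin{itemize}
\item In $G/\kappa$, attach a source to each vertex of $A$ and each vertex of $B$ to a sink, by arcs of capacity $1$. Compute a max-flow.
\item If its value is less than $|A|-\theta$, output the source side $S\subseteq V$ of a minimum cut.
\item Otherwise decompose it into paths, and output the graph $D$ in which $D_{xy}$ is the flow that enters at $x\in A$ and leaves at $y\in B$.
\end{itemize}}

\begin{lemma}[cf.~\cite{KRV,AK}]\label{flow}
A cut output by \FlowOrCut\ has expansion less than $\kappa$ and more than $\theta$ vertices on each side. A graph $D$ output by it has degrees at most $1$, total weight at least $|A|-\theta$, and $D(S)\le G(S)/\kappa$ for every $S$.
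\end{lemma}
\begin{proof}
In the first case $|A\setminus S|+|B\cap S|+G(S)/\kappa<|A|-\theta$. Using $|A|\le|B|$,
\[
\theta+G(S)/\kappa<|A\cap S|-|B\cap S|\le\min\{|S|,|\overline S|\}.
\]
In the second case, a flow path whose ends are separated by $S$ uses an edge leaving $S$. The other claims are immediate.
\end{proof}
Given the flow, such a $D$ with $O(m+n)$ edges can be computed in $O((m+n)\log n)$ time (appendix~\ref{DECOMP}).

\subsection{Using Violating Paths}
For a sequence $p=(x_0,\dots,x_j)$ of distinct vertices, let $N_p$ put weight $+1$ on $x_0x_j$ and add weight $-1$ to each $x_{i-1}x_i$. It has width at most $2$. A cut separating $x_0$ from $x_j$ separates two consecutive vertices, so
\begin{equation}\label{free}
N_p(S)\le0\qquad\text{for every }S.
\end{equation}
The payoff of $N_p$ is positive when $p$ violates the triangle inequality for squared distances. Many disjoint violating paths therefore make a good answer~\cite{Kol,LTW}.

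\subsection{Results.}
We will find violating paths in the union of the graphs $D$ obtained from all directions. The next theorem shows what happens if there are none: in a typical direction, edges make little progress. From now on $u$ is uniform in $\{\pm1\}^k$.

\begin{theorem}\label{structure}
Let $H$ be a graph whose vertices carry points $w_x\in\R^k$ of norm at most $R$. Let $\ell>0$ and $q\ge2R\sqrt k/\ell$. Suppose that $\|w_x-w_y\|\le\ell$ whenever $x$ and $y$ are joined by a path of at most $q$ edges. Then there are numbers $e_u(x)$ with $\E_u[e_u(x)^2]\le2\ell^2$ for every $x$, such that
\[
(w_y-w_x)\cdot u\le2\ell+|e_u(x)|+|e_u(y)|
\]
for every edge $xy$ of $H$ and every $u$.
\end{theorem}

We apply it with $R$ and $\ell$ constant. Our flows do make progress, so there must be paths of $O(\sqrt k)$ edges whose ends are a constant distance apart in $\R^k$. A random projection to $\R^k$ inflates squared distances by at most $O(\log(n)/k)$, so these ends were at squared distance $\Omega(k/\log n)$ in the embedding. The quotient of the two quantities, $O(\log(n)/\sqrt k)$, is the approximation factor.

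\section{The Algorithm}\label{ALG}
Set $\delta=\beta/20$, taking $\delta=1/40$ for {\sc sparsest cut}. Fix the constants
\[
\ell=\frac{\delta}{30},\qquad\tau=\frac{\delta^4}{20000},\qquad R=\frac4{\delta\sqrt\tau},
\]
and the parameters
\[
k=\left\lceil\frac{\eps\ln n}{\ln(2+12R/\ell)}\right\rceil,\quad
q=\left\lceil\frac{2R\sqrt k}{\ell}\right\rceil,\quad
L=\frac{\ell^2k}{360\ln n},\quad
\kappa=\frac{10q}{\tau L}.
\]
Thus $(2+12R/\ell)^k=O(n^\eps)$, $2^{k/2}\le n$, and $10\le\kappa=O(\log(n)/\sqrt k)$. In particular $\kappa$ is both $O(\log n)$ and $O(\sqrt{\log(n)/\eps})$.

Call a nonempty set $S$ a \emph{target} if $G(S)\le|S|\le n/2$ and, for {\sc balanced separator}, also $|S|\ge\beta n$.

\begin{lemma}\label{oracle}
Given an embedding of dimension $\log^{O(1)}n$, we can with high probability find one of the following.
\begin{itemize}
\item A cut of expansion less than $\kappa$. For {\sc balanced separator}, it has more than $\tau n$ vertices on each side.
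\item A signed graph $N$ with $O(m+n)$ edges, width at most $\kappa$, and $\Phi(N)\ge1$, such that $N(S)\le|S|/5$ for every target $S$.
\end{itemize}
This takes at most $2^k$ max-flows and $O(n^\eps(m+n)\log^{O(1)}n)$ other operations.
\end{lemma}

\begin{proof}[Proof of theorem~\ref{main}]
Play lemma~\ref{oracle} against lemma~\ref{game}. If a target exists, then with high probability a cut is found within $T=O(\log^3n)$ rounds, since $1/5<1/4$. Applied to $G/\alpha$, this finds a cut of expansion less than $\kappa\alpha$ in $G$ whenever $\alpha\ge\mathrm{OPT}$.

Binary search for $\alpha$ among the numbers $2^jG_e$, where $e$ is an edge and $|j|\le3\lceil\log_2n\rceil$. This takes $O(\log n)$ trials. If $\mathrm{OPT}>0$, the heaviest edge $e$ of an optimal cut has $G_e/n\le\mathrm{OPT}\le n^2G_e$, so the search ends with a success at some $\alpha\le2\,\mathrm{OPT}$. If $\mathrm{OPT}=0$, it ends at the least candidate, where expansion below $\kappa\alpha$ forces capacity zero.
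\end{proof}

The rest of this section proves lemma~\ref{oracle}. We first dispose of the case $\sum_x\|v_x\|<\delta n$, in which a few outliers carry the embedding. Let $A=\{x:\|v_x\|>1/2\}$ and $B=V\setminus A$, so $|A|<2\delta n\le n/2$. If $D$ is a nonnegative graph between $A$ and $B$ with degree exactly $1$ on $A$ and at most $1$ on $B$, then
\[
n\Phi(D)\ge\sum_{x\in A}\left(\|v_x\|-\tfrac12\right)^2\ge\sum_{x\in V}\left(\|v_x\|^2-\|v_x\|\right)\ge n/2 .
\]
We answer with $N=2D$, choosing $D$ as follows. For {\sc sparsest cut}, call \FlowOrCut$(A,B,0)$. It gives either a cut, which we output, or a $D$ with $2D(S)\le2G(S)/\kappa\le|S|/5$ on targets. For {\sc balanced separator}, let $D$ be any matching of $A$ into $B$; then $2D(S)\le4\delta n\le|S|/5$ on targets.

From now on assume $\sum_x\|v_x\|\ge\delta n$.

\subsection{Finding a Projection}
\begin{lemma}\label{project}
Let $w_x=\Gamma v_x/\sqrt k$, where $\Gamma$ is a $k\times d$ matrix of independent standard normals. With probability at least $\delta^2/11$,
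\begin{equation}\label{spread}
\E_u\sum_x|w_x\cdot u|\ge\frac{\delta n}3\qquad\text{and}\qquad\sum_x\|w_x\|^2\le\frac{16n}{\delta^2}.
\end{equation}
With probability at least $1-n^{-7}$, all pairs $x,y$ satisfy
\begin{equation}\label{stretch}
\|w_x-w_y\|\ge\ell/3\quad\Longrightarrow\quad\|v_x-v_y\|^2\ge L .
\end{equation}
\end{lemma}
\begin{proof}
Let $Y=\frac1n\E_u\sum_x|w_x\cdot u|$ and $Q=\frac1n\sum_x\|w_x\|^2$. Then $Y^2\le Q$ and $\E Q=1$. For fixed $u$, the variable $w_x\cdot u$ is centered normal with variance $\|v_x\|^2$, so $\E Y\ge\sqrt{2/\pi}\,\delta$. By the Paley--Zygmund inequality,
\[
\Pr[Y\ge\delta/3]\ge\Pr[Y\ge\E Y/2]\ge\frac{(\E Y)^2}{4\,\E[Y^2]}\ge\frac{\delta^2}{2\pi}.
\]
Also $\Pr[Q>16/\delta^2]\le\delta^2/16$, which proves the first claim.

For $v_x\ne v_y$, the ratio $\xi=k\|w_x-w_y\|^2/\|v_x-v_y\|^2$ is chi-squared with $k$ degrees of freedom. Hence $\E e^{\xi/4}=2^{k/2}\le n$ and $\Pr[\xi>40\ln n]\le n^{-9}$. A union bound gives the second claim.
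\end{proof}

We sample $\Gamma$ until \eqref{spread} holds, checking it by enumerating $u$. With high probability $O(\log n)$ samples suffice and all of them satisfy \eqref{stretch}. Note that $\sum_xw_x=0$.

\subsection{Finding Paths}
In low dimension, paths with distant ends can be removed greedily and quickly.

\begin{lemma}\label{pack}
Let $H$ be a graph with at most $n$ vertices and $M$ edges, whose vertices carry points $w_x\in\R^k$ of norm at most $R$. In time $O\big((1+6R/\ell)^k(q+k)(n+M)\big)$ we can find vertex-disjoint paths in $H$ such that:
\begin{itemize}
\item each has at most $q$ edges, and its ends $x,y$ have $\|w_x-w_y\|\ge\ell/3$;
\item deleting their vertices leaves a graph satisfying the hypothesis of theorem~\ref{structure}.
\end{itemize}
\end{lemma}
\begin{proof}
Greedily choose a maximal set of points $w_x$ at pairwise distances greater than $\ell/3$, and call them centers. By comparing volumes, there are at most $(1+6R/\ell)^k$ centers. For each center $c$ in turn, let
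\[
X_c=\{x:\|w_x-c\|\le\ell/3\},\qquad Y_c=\{y:\|w_y-c\|>2\ell/3\}.
\]
While some path of at most $q$ edges joins $X_c$ to $Y_c$, output it and delete its vertices. Any pair with $\|w_x-w_y\|>\ell$ lies in some $X_c\times Y_c$, so both properties hold.

Each center is handled by a blocking-flow search~\cite{Dinic}. Form nodes $(x,i)$ for $0\le i\le q$, with an arc from $(x,i)$ to $(y,i+1)$ when $x=y$ or $xy\in H$. Search depth-first from $X_c\times\{0\}$ for $Y_c\times\{q\}$. On retreating from a node, discard it with its arcs, since it can never reach the goal. On success, shorten the walk to a path, discard all copies of the path's vertices, and start again. Each forward step is either undone by a retreat or belongs to one of at most $n$ successful walks, so the time is $O(q(n+M))$.
\end{proof}

\subsection{Trying Every Direction}
Call a pair $xy$ \emph{long} if $\|v_x-v_y\|^2>L/(2q)$, and \emph{short} otherwise.

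\mybox{\Oracle:
\begin{enumerate}
\item For each $u\in\{\pm1\}^k$, sort the vertices by $w_x\cdot u$. Let $A_u$ be the first $\lfloor n/2\rfloor$ and $B_u$ the last $\lfloor n/2\rfloor$. Call \FlowOrCut$(A_u,B_u,\tau n)$. If it returns a cut, output the cut and stop. Otherwise call its output $D_u$.
\item If the long edges of some $D_u$ have total weight at least $\tau n$, output $N=\frac\kappa5D_u$ and stop.
\item Let $H$ be the graph on $\{x:\|w_x\|\le R\}$ whose edges are the short pairs occurring in some $D_u$. Find paths $p$ in $H$ by lemma~\ref{pack}, and output $N=\frac\kappa2\sum_pN_p$.
\end{enumerate}}

\begin{lemma}\label{many}
If step 3 is reached, its paths cover at least $\tau n$ vertices.
\end{lemma}
\begin{proof}
Suppose not. Let $Z$ consist of the vertices on the paths and those with $\|w_x\|>R$. By \eqref{spread} there are at most $\tau n$ of the latter, so $|Z|\le2\tau n$. Apply theorem~\ref{structure} to $H-Z$, and put $e_u(x)=0$ for $x\in Z$.

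Fix $u$, write $f(x)=w_x\cdot u$, and let $\mu$ be a median of $f$. Since $\sum_xf(x)=0$, we have $n|\mu|\le\sum_x|f(x)-\mu|$, and so
\begin{equation}\label{median}
\frac12\sum_x|f(x)|\le\sum_x|f(x)-\mu|=\sum_{y\in B_u}f(y)-\sum_{x\in A_u}f(x).
\end{equation}
Let $D'$ be $D_u$ without its long edges and its edges meeting $Z$. All edges of $D'$ lie in $H-Z$, and its total weight is at least $\lfloor n/2\rfloor-4\tau n$. The deficits $r(x)=1-\deg_{D'}(x)$, for $x\in A_u\cup B_u$, therefore lie in $[0,1]$ and sum to at most $8\tau n$. The right side of \eqref{median} is at most
\begin{multline*}
\sum_{x\in A_u,\,y\in B_u}D'_{xy}\big(f(y)-f(x)\big)+\sum_{x\in A_u\cup B_u}r(x)|f(x)|\\
\le\ell n+\sum_x|e_u(x)|+\Big(8\tau n\sum_xf(x)^2\Big)^{1/2},
\end{multline*}
by theorem~\ref{structure} and Cauchy--Schwarz. Now average over $u$, using \eqref{spread} and $\E_u(w_x\cdot u)^2=\|w_x\|^2$, and divide by $n$:
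\[
\frac\delta6\le(1+\sqrt2)\ell+\frac4\delta\sqrt{8\tau}<\frac\delta{12}+\frac\delta{12}.
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of lemma~\ref{oracle}]
A cut from step 1 is as required, by lemma~\ref{flow}. The answer in step 2 has width at most $\kappa/5$, payoff at least $\frac\kappa5\cdot\frac{\tau L}{2q}=1$, and $N(S)\le G(S)/5$ for all $S$.

In step 3 the paths are disjoint, so $N$ has $O(n)$ edges and width at most $\kappa$. By \eqref{free}, $N(S)\le0$ for all $S$. Each path consists of at most $q$ short edges, so \eqref{stretch} gives $n\Phi(N_p)\ge L-L/2$. By lemma~\ref{many} there are at least $\tau n/(2q)$ paths. Hence
\[
\Phi(N)\ge\frac\kappa2\cdot\frac\tau{2q}\cdot\frac L2>1 .
\]
Finally, $H$ has $O(2^k(m+n))$ edges and $2^k(1+6R/\ell)^k=O(n^\eps)$, which gives the running time.
\end{proof}

\section{Proof of Theorem~\ref{structure}}\label{PROOF}
We use the Poincar\'e (Efron--Stein) inequality on the cube; see~\cite[Chapter~3]{BLM}. If $g:\{\pm1\}^k\to\R$, and $u^i$ is $u$ with coordinate $i$ flipped, then
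\begin{equation}\label{poincare}
\Var(g)\le\frac12\,\E_u\sum_{i=1}^k\big(g(u)-g(u^i)\big)_+^2 .
\end{equation}
Let $\dist$ be the number of edges on a shortest path in $H$, infinite between components. Define
\[
F_u(x)=\max_y\big\{w_y\cdot u-\ell\dist(x,y)\big\},\qquad
e_u(x)=F_u(x)-\E_{u'}F_{u'}(x)-w_x\cdot u .
\]
By the triangle inequality, each $F_u$ changes by at most $\ell$ across an edge, and so does the average $\E_{u'}F_{u'}$. Thus $w_x\cdot u+e_u(x)$ changes by at most $2\ell$ across an edge, which is the asserted inequality.

It remains to bound $\E_u[e_u(x)^2]$. For fixed $x$, this is the variance of
\[
g(u)=F_u(x)-w_x\cdot u=\max_y\big\{(w_y-w_x)\cdot u-\ell\dist(x,y)\big\}.
\]
Fix $u$ and let $y$ attain the maximum. The term for $y=x$ is zero, while a term with $\dist(x,y)>q$ is less than $2R\sqrt k-\ell q\le0$. So $\dist(x,y)\le q$, and by hypothesis $\|w_y-w_x\|\le\ell$. The same $y$ competes in the maximum defining $g(u^i)$, so
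\[
g(u)-g(u^i)\le(w_y-w_x)\cdot(u-u^i)\le2\,|w_{y,i}-w_{x,i}| .
\]
The sum in \eqref{poincare} is therefore at most $4\ell^2$, and $\Var(g)\le2\ell^2$. \qed

\section{Final Remarks}
The functions $F_u$ appear only in the analysis. They are not odd in $u$, and the graphs $D_u$ and $D_{-u}$ need not be related. Subtracting the mean of $F_u$ does the job that skew-symmetry of the matchings does in~\cite{Sherman,Kol}.

The max-flows within a round can run in parallel, but lemma~\ref{pack} is sequential, so we do not recover the parallel running time of~\cite{Kol}. We have made no attempt to optimize constants.

The factor $1/\sqrt\eps$ has a single cause here: projecting to $k$ dimensions can inflate a squared distance by about $\log(n)/k$. Can a different choice of sources and sinks avoid this loss while still using $n^{o(1)}$ max-flows and almost linear additional time?

\begin{thebibliography}{99}
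\bibitem{AHK} S.~Arora, E.~Hazan, and S.~Kale. $O(\sqrt{\log n})$ approximation to sparsest cut in $\tilde O(n^2)$ time. \emph{SIAM J. Comput.}, 39(5):1748--1771, 2010.
\bibitem{AK} S.~Arora and S.~Kale. A combinatorial, primal-dual approach to semidefinite programs. STOC 2007; \emph{J. ACM}, 63(2), 2016.
\bibitem{ARV} S.~Arora, S.~Rao, and U.~Vazirani. Expander flows, geometric embeddings and graph partitioning. \emph{J. ACM}, 56(2), 2009.
\bibitem{BS} B.~Barak and D.~Steurer. Proofs, beliefs, and algorithms through the lens of sum-of-squares. Lecture notes, 2016.
\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{DG} S.~Dasgupta and A.~Gupta. An elementary proof of a theorem of Johnson and Lindenstrauss. \emph{Random Struct. Algorithms}, 22(1):60--65, 2003.
\bibitem{Dinic} E.~A. Dinic. Algorithm for solution of a problem of maximum flow in a network with power estimation. \emph{Soviet Math. Dokl.}, 11:1277--1280, 1970.
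\bibitem{KRV} R.~Khandekar, S.~Rao, and U.~Vazirani. Graph partitioning using single commodity flows. \emph{J. ACM}, 56(4), 2009.
\bibitem{Kol} V.~Kolmogorov. A simpler and parallelizable $O(\sqrt{\log n})$-approximation algorithm for Sparsest Cut. arXiv:2307.00115.
\bibitem{KSJ} V.~Kolmogorov and J.~Spalding-Jamieson. Fast approximation algorithms for balanced edge and vertex separators. arXiv:2603.15782.
\bibitem{LTW} L.~C. Lau, K.~C. Tung, and R.~Wang. Fast algorithms for directed graph partitioning using flows and reweighted eigenvalues. arXiv:2306.09128.
\bibitem{Lee} J.~R. Lee. On distance scales, embeddings, and efficient relaxations of the cut cone. SODA 2005, 92--101.
\bibitem{LR} T.~Leighton and S.~Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. \emph{J. ACM}, 46(6):787--832, 1999.
\bibitem{McShane} E.~J. McShane. Extension of range of functions. \emph{Bull. Amer. Math. Soc.}, 40:837--842, 1934.
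\bibitem{NRS} A.~Naor, Y.~Rabani, and A.~Sinclair. Quasisymmetric embeddings, the observable diameter, and expansion properties of graphs. \emph{J. Funct. Anal.}, 227(2):273--303, 2005.
\bibitem{OSVV} L.~Orecchia, L.~J. Schulman, U.~V. Vazirani, and N.~K. Vishnoi. On partitioning graphs via single commodity flows. STOC 2008, 461--470.
\bibitem{RV} Y.~Rabani and R.~Venkat. Approximating sparsest cut in low rank graphs via embeddings from approximately low-dimensional spaces. arXiv:1706.06806.
\bibitem{Sherman} J.~Sherman. Breaking the multicommodity flow barrier for $O(\sqrt{\log n})$-approximations to sparsest cut. FOCS 2009; arXiv:0908.1379.
\bibitem{ST} D.~D. Sleator and R.~E. Tarjan. A data structure for dynamic trees. \emph{J. Comput. Syst. Sci.}, 26(3):362--391, 1983.
\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{game}}\label{MW}
This is the argument of~\cite{AK}. Let $\Pi$ be the orthogonal projection onto $\mathbf1^\perp$, and regard Laplacians as operators on that space. The Laplacian $\mathcal L_t$ of $N^t$ has norm at most $2\kappa$. Put
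\[
\eta=\frac1{32\kappa^2},\quad T=\lceil256\kappa^2\ln n\rceil,\quad
W_t=\exp\Big(-\eta\sum_{i<t}\mathcal L_i\Big),\quad X_t=\frac{W_t}{\tr W_t}.
\]
The vectors $v^*_x=(nX_t)^{1/2}\Pi\mathbf1_{\{x\}}$ form an embedding, and the payoff of $N^t$ against it is $\tr(\mathcal L_tX_t)$.

We present an approximation to $v^*$. The matrix $W_t^{1/2}$ is the exponential of a matrix of norm $O(\kappa\log n)$. Let $\gamma$ be a small constant multiple of $1/\kappa$. The Taylor polynomial $P$ of degree $O(\kappa\log n)$ matches each eigenvalue of $W_t^{1/2}$ within a factor $1\pm\gamma$. Take $v_x=\Gamma P\Pi\mathbf1_{\{x\}}$, rescaled to be an embedding, where $\Gamma$ is a fresh Gaussian matrix with $d=O(\gamma^{-2}\log n)$ rows. Computing it takes $O(d\kappa\log n)$ products of $\sum_{i<t}\mathcal L_i$ with a vector.

By the Johnson--Lindenstrauss lemma~\cite{DG}, with high probability $\Gamma/\sqrt d$ preserves all squared distances among $n$ given points within a factor $1\pm\gamma$. In every embedding the squared distances sum to $n^2$, so the rescaling adds only another $O(\gamma)$ relative error. We may thus assume
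\[
\|v^*_x-v^*_y\|^2=\big(1\pm\tfrac1{8\kappa}\big)\|v_x-v_y\|^2\qquad\text{for all }x,y.
\]
The two payoffs of $N^t$ then differ by at most
\[
\frac1{8\kappa n}\sum_{x<y}|N^t_{xy}|\cdot2\big(\|v_x\|^2+\|v_y\|^2\big)\le\frac14,
\]
so $\tr(\mathcal L_tX_t)\ge3/4$.

The Golden--Thompson inequality says $\tr e^{A+B}\le\tr(e^Ae^B)$ for symmetric $A,B$. Together with $e^{-z}\le1-z+z^2$ for $|z|\le1$, it gives
\[
\tr W_{t+1}\le\big(1-\tfrac34\eta+4\eta^2\kappa^2\big)\tr W_t\le e^{-5\eta/8}\tr W_t .
\]
Hence $\tr W_{T+1}\le ne^{-5\eta T/8}\le e^{-\eta T/2}$, so every eigenvalue of $\sum_t\mathcal L_t$ is at least $T/2$. For $|S|\le n/2$, evaluating the quadratic form at $\Pi\mathbf1_S$ gives
\[
\sum_tN^t(S)\ge\frac T2\cdot\frac{|S||\overline S|}n\ge\frac{T|S|}4 . \tag*{\qed}
\]

\section{Computing the Graph $D$}\label{DECOMP}
Dynamic trees make a flow acyclic, without changing its value or increasing the flow on any arc, in $O((m+n)\log n)$ time~\cite{ST}. Now represent the flow on each arc by a list of packets, each with an origin and an amount. The arc from the source to $x\in A$ holds one packet of origin $x$. At each vertex, in topological order, concatenate the incoming lists and split the result according to the flows on the outgoing arcs.

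Each split creates at most one new packet, so there are $O(m+n)$ packets. If the lists are balanced trees with subtree sums, each concatenation or split takes $O(\log n)$ time. The packets on the arc from $y\in B$ to the sink give the weights $D_{xy}$.
\end{document}
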